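\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\UCom}{\mathrm{UCom}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fam}{\operatorname{Fam}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\SPAN}{\operatorname{SPAN}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Un}{\operatorname{Un}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\FUN}{\mathbf{Fun}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\fgt}{\mathrm{fgt}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\laxlimdag}{\operatorname*{laxlim^\dagger}}
\newcommand{\CF}{\mathcal{F}}
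\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Nv}{\mathfrak{N}}
\newcommand{\upi}{\underline{\pi}_*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{Step}{Step}
\numberwithin{equation}{theorem}

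\title{$G$-global spectra and ultra-commutative ring spectra\\ via partially lax limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linskens, Nardin and Pol described global spectra as a partially lax limit of $\infty$-categories of equivariant spectra, and conjectured a similar description of $G$-global spectra for every Lie group $G$. We prove this conjecture, relative to an arbitrary family of homomorphisms from compact Lie groups to $G$. In the same generality we prove two multiplicative refinements, previously known for finite groups. Ultra-commutative $G$-global ring spectra are a partially lax limit of equivariant commutative ring spectra, and they are also a partially lax limit of equivariant spectra over a category of spans. In particular, commutative orthogonal ring spectra with an action of a compact Lie group model algebras with coherent norms along subgroups of finite index.
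\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An orthogonal spectrum with an action of a Lie group $G$ gives rise to a genuine $K$-spectrum for every homomorphism from a compact Lie group $K$ to $G$. If it is a commutative ring spectrum, then these equivariant spectra are related by multiplicative norms as well as by restrictions. It is natural to ask whether this system of equivariant spectra, with its coherences, is all the homotopical information there is. For spectra and the trivial group $G$, Linskens, Nardin and Pol \cite{LNP} showed that it is: Schwede's $\infty$-category of global spectra \cite{Sch18} is a partially lax limit of the $\infty$-categories $\Sp_K$.

In this paper we answer the question for every Lie group, for spectra and for commutative ring spectra. We first state the additive result and then its two multiplicative refinements.

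\subsection*{$G$-global stable homotopy theory}
A \emph{family} for $G$ is a class $\CF$ of homomorphisms $\alpha\colon K\to G$, with $K$ compact Lie, which is closed under conjugation and under precomposition with injections. A map $f$ of orthogonal $G$-spectra is an \emph{$\CF$-equivalence} if $\alpha^*f$ is a $\upi$-isomorphism for all $\alpha\in\CF$. Inverting these maps gives an $\infty$-category $\Sp_{G,\CF}$. The family spans a full subcategory $\Glo_\CF$ of the slice $\Glo_{/G}$ of the global orbit category, in which we mark the injective homomorphisms.

\begin{thm*}[\ref{thm:spectra}]
For every Lie group $G$ and every family $\CF$ there is a symmetric monoidal equivalence
\[
\Sp_{G,\CF}\simeq\laxlimdag_{(K\to G)\in\Glo_\CF^{\op}}\Sp_K .
\]
\end{thm*}

For the family of all homomorphisms this is the conjecture made in the introduction of \cite{LNP}. Both stable theorems of that paper are special cases. Global spectra arise for $G=e$. Proper $G$-spectra arise for the family of injections, where every edge is marked and we obtain an ordinary limit. The family need not be closed under quotients or products.

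\subsection*{Ultra-commutative ring spectra}
Let $\UCom_{G,\CF}$ be the localization of commutative orthogonal $G$-ring spectra at the $\CF$-equivalences. For compact $K$ we write $\UCom_K$ for the localization at the $\upi$-isomorphisms. These objects have more structure than $E_\infty$-algebras, so the next result does not follow by taking commutative algebras in the previous one.

\begin{thm*}[\ref{thm:rings}]
For every Lie group $G$ and every family $\CF$ there is an equivalence
\[
\UCom_{G,\CF}\simeq\laxlimdag_{(K\to G)\in\Glo_\CF^{\op}}\UCom_K .
\]
\end{thm*}

\subsection*{Normed algebras}
One can also remove strict commutativity from the right hand side. Let $\GG_\CF$ be obtained from $\Glo_\CF$ by adjoining finite coproducts, and let $\Span(\GG_\CF)$ be the $\infty$-category of spans whose forward leg is a finite cover. Restrictions, smash products and norms assemble into a functor $\Sp^\otimes_\bullet$ on it. We mark the backward maps which are injective on each component.

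\begin{thm*}[\ref{thm:norms}]
For every Lie group $G$ and every family $\CF$ there is an equivalence
\[
\UCom_{G,\CF}\simeq\laxlimdag_{\Span(\GG_\CF)}\Sp^\otimes_\bullet .
\]
\end{thm*}

Thus an ultra-commutative global ring spectrum in the sense of \cite[Chapter 5]{Sch18} consists of the following data:
\begin{itemize}
\item a $K$-spectrum $R_K$ for each compact Lie group $K$;
\item a map $\beta^*R_K\to R_H$ for each $\beta\colon H\to K$, which is an equivalence if $\beta$ is injective;
\item units, multiplications, and maps $N_L^KR_L\to R_K$ for the subgroups $L\le K$ of finite index;
\item the coherences prescribed by composition of spans.
\end{itemize}
For compact $G$ and the family of injections, the theorem identifies commutative orthogonal $G$-ring spectra with normed algebras in $G$-spectra. Only norms of finite index are needed, even when $G$ has positive dimension.

\subsection*{The proof strategy}
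The argument of \cite{LNP} goes through presheaf models for prespectra. We instead identify free objects, using geometric fixed points.

\begin{Step}
We compute the geometric fixed points of induced spectra, norms and symmetric powers of flat orthogonal spectra. These formulas also give the model structures that we need.
\end{Step}

\begin{Step}
We show that the partially lax limit is the localization of the lax limit at the maps which are equivalences on geometric fixed points. Free objects in the lax limit are given by an explicit colimit. Comparing this colimit with Step 1 shows that the comparison functor matches two sets of compact generators, which proves Theorem~\ref{thm:spectra}.
\end{Step}

\begin{Step}
All the $\infty$-categories of rings are monadic over $\Sp_{G,\CF}$, so it remains to compare free algebras. For normed algebras, Proposition~\ref{prop:free} shows that freeness can be recognized on geometric fixed points. This replaces the theory of distributivity and parametrized operadic colimits.
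\end{Step}

\subsection*{Related work}
$G$-global spectra were introduced by Lenz \cite{Len} for discrete groups, and by Schwede \cite{Sch22} for compact Lie groups. Linskens \cite{Lin} proved the conjecture when $G$ and all the groups $K$ are finite. Brink and Lenz \cite{BL} established universal properties of equivariant and $G$-global spectra for compact Lie groups. The case of Theorem~\ref{thm:spectra} in which $G$ is compact and $\CF$ contains all homomorphisms is close to their work, and we claim no priority for that case. The functoriality in Section~\ref{sec:funct} is their continuous Borel construction. Classes of groups which are not closed under quotients also appear in \cite[Appendix C]{Sch26}.

Normed algebras are due to Bachmann and Hoyois \cite{BH}. For finite groups, Theorems~\ref{thm:rings} and~\ref{thm:norms} were formulated and proved by Lenz, Linskens and P\"utzst\"uck \cite{LLP}, and we follow them in reducing to free algebras by monadicity. The partially lax limit over spans is used as a definition in \cite{BDL}. As far as we know, both theorems are new for groups of positive dimension, already for global ring spectra and for ring spectra equivariant under a single compact Lie group. Hilman, Juran and Stewart \cite{HJS} construct finite index norms for compact Lie groups from a universal property. Our norms are the derived point-set norms, and we do not prove a comparison with theirs.

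The point-set arguments in Part 1 adapt those of \cite{MM,HHR,Sch18}. The diagonal of Proposition~\ref{prop:diag} is that of Hill, Hopkins and Ravenel. For compact Lie groups, smash powers and model structures on commutative ring spectra are studied in \cite{BDS}. We include proofs in the generality required here.

\subsection*{Organization of the paper}
Part 1 introduces the indexing categories, computes geometric fixed points and constructs model structures. Part 2 constructs the comparison functors and proves the three theorems in turn.

\subsection*{Conventions}
Spaces are compactly generated weak Hausdorff, homomorphisms are continuous and subgroups are closed. The letter $G$ denotes any Lie group, and $H,K,L,\Gamma$ denote compact Lie groups. We write $\Sp^O_G$ for orthogonal spectra with $G$-action, $\Com_G$ for commutative monoids in them, and $\PP X=\bigvee_n\PP^nX$ with $\PP^nX=X^{\wedge n}/\Sigma_n$. The lax limit of a functor $F$ to $\Cat_\infty$ is the $\infty$-category of sections of its cocartesian unstraightening $\Un F$. The partially lax limit is the full subcategory of sections which send marked edges to cocartesian edges. For localizations of model categories we refer to \cite[Chapter 7]{Cis}.

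\part{Orthogonal spectra and geometric fixed points}

\section{The global orbit category of a Lie group}

In this section we fix a model of the indexing categories which acts strictly on orthogonal spectra.

For topologically enriched categories $\CX$ and $\CY$, let $\FUN(\CX,\CY)$ be the enriched category with the \emph{set} of enriched functors as objects and the spaces of natural transformations as morphisms. We write $\Nv$ for the coherent nerve of a topologically enriched category. It preserves products.

\begin{definition}
Let $\GG$ be the $\infty$-category whose objects are finite disjoint unions of one-object groupoids $\bB G$ of Lie groups, with mapping spaces $\Nv\FUN(\CX,\CY)$. Let $\Glo\subset\GG$ be spanned by the $\bB K$ with $K$ compact, and put $\Glo_{/G}=\Glo\times_\GG\GG_{/\bB G}$.
\end{definition}

We abbreviate $\Nv\FUN(\bB H,\bB G)$ to $[H,G]$. Its points are homomorphisms, and the space of paths from $\gamma$ to $\gamma'$ is $\Tr(\gamma,\gamma')=\{g\in G\mid g\gamma g^{-1}=\gamma'\}$. The mapping space $\Glo_{/G}(\gamma,\alpha)$, for $\alpha\colon K\to G$, is the fibre of $[H,K]\to[H,G]$ over $\gamma$.

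\begin{remark}
In \cite{GH,LNP} the mapping space is the realization of the action groupoid of $G$ on the \emph{space} $\mathrm{Hom}(H,G)$. Every path component of this space lies in a conjugation orbit, and the orbit of $\gamma$ is homeomorphic to $G/C(\gamma)$; see \cite[Theorem 6.3]{LU}. So making the objects discrete gives an equivalence of groupoids of singular $k$-simplices for each $k$. Moreover, the classifying space of a simplicial groupoid is naturally equivalent to its coherent nerve \cite{Ara}. These comparisons preserve products, so both conventions give the same $\Glo$ and $\Glo_{/G}$.
\end{remark}

Families, $\CF$-equivalences and the marked $\infty$-category $\Glo_\CF$ were defined in the introduction.

\begin{example}
We write $\all$ for the family of all homomorphisms, and call its equivalences \emph{global equivalences}. We write $\inj$ for the family of injections. Its equivalences are the $\upi$-isomorphisms of \cite{DHLPS}, and $\Glo_{\inj}$ is the proper orbit category of $G$. A family for the trivial group is a class of compact Lie groups closed under isomorphisms and subgroups.
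\end{example}

\section{Geometric fixed points of flat spectra}

In this section we prove the three formulas on which the paper rests. They concern free orbits, induction and norms.

Let $\bL(V,U)$ be the space of linear isometric embeddings, and let $\bO(V,U)$ be the Thom space of the complement bundle over it. For a $(K\times O(m))$-space $A$ put $\bO_m[A]=\bO(\RR^m,-)\wedge_{O(m)}A_+$. For a $K$-representation $V$ and a based $K$-space $B$ put $F_VB=\bO(V,-)\wedge B$.

\begin{definition}
A \emph{cell} is a map $\bO_m[A\times S^{d-1}]\to\bO_m[A\times D^d]$, where $A$ is an orbit of $K\times O(m)$. It is \emph{positive} if $m\geq1$, and \emph{projective} if $O(m)$ acts freely on $A$. A \emph{flat cofibration} of orthogonal $K$-spectra is a retract of a relative cell complex. It is positive, or projective, if the cells can be chosen so. An object $X$ is flat, positive flat or projective if $*\to X$ is. An orthogonal $G$-spectrum is flat if its restriction along every homomorphism from a compact Lie group is flat.
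\end{definition}

The geometric fixed points of an orthogonal $H$-spectrum are the spectrum
\[
\Phi^HX=\colim_U\,\Sigma^{-U^H}\Sigma^\infty X(U)^H .
\]
Here $U$ runs through an exhaustive sequence in a complete $H$-universe, and $\Sigma^\infty$ and the colimit are formed $\infty$-categorically. We use the following standard facts about compact Lie groups.
\begin{itemize}
\item[(S1)] The functor $\upi$ has long exact sequences for h-cofibrations and for homotopy fibres. It preserves wedges and transfinite composites of h-cofibrations. The functors $\Sigma$ and $\Omega$ are inverse up to $\upi$-isomorphism, and the shifts $\mathrm{sh}^V$ preserve $\upi$-isomorphisms \cite[\S\S3.1--3.2]{Sch18}.
\item[(S2)] The maps $\lambda_{V,W}\colon F_{V\oplus W}S^W\to F_VS^0$ are $\upi$-isomorphisms \cite[III.4.5]{MM}. Restrictions of these maps have the same form, so they are global equivalences.
\item[(S3)] Smashing with a flat spectrum preserves $\upi$-isomorphisms \cite[Theorem 3.5.10]{Sch18}.
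\item[(S4)] A map of $K$-spectra is a $\upi$-isomorphism if and only if all $\Phi^H$ with $H\le K$ invert it \cite[Proposition 3.3.10]{Sch18}. The induced functor $\Phi^H\colon\Sp_H\to\Sp$ preserves colimits and is symmetric monoidal \cite[V.4]{MM}.
\end{itemize}

\begin{lemma}\label{lem:flat}
\leavevmode
\begin{itemize}
\item[(a)] Flat cofibrations are preserved by restriction, induction along inclusions, pushout products, and passage to orbits under a normal subgroup. These operations preserve positivity, and all but the last preserve projectivity.
\item[(b)] If $i$ is a flat, or projective, cofibration of $K$-spectra, then the pushout power $i^{\square n}$ is such a cofibration of $(\Sigma_n\wr K)$-spectra.
\item[(c)] A flat cofibration is an h-cofibration, and in level $U$ it is a cofibration of $(K\times O(U))$-spaces. If $X$ is positive flat, then $\Sigma_n$ acts freely on $X^{\wedge n}(U)$ away from the base point.
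\end{itemize}
\end{lemma}

\begin{proof}
Smooth manifolds with an action of a compact Lie group have equivariant CW structures \cite{Ill}. Hence for a smooth $(K\times O(m))$-manifold $M$, the map $\bO_m[\partial M]\to\bO_m[M]$ is a relative cell complex, with projective cells if $O(m)$ acts freely. Every operation in (a) and (b) turns cells into maps of this form. For example, the $n$-th pushout power of a cell corresponds to $M=O(mn)\times_{O(m)^n}A^n\times D^{dn}$. This proves (a).

If $i$ is a relative cell complex, then by the usual filtration of smash powers \cite[\S A.3]{HHR}, the map $i^{\square n}$ is a transfinite composite of pushouts of the maps $\square_a\,i_a^{\square n_a}$, induced up from $\prod_a\Sigma_{n_a}\wr K$. Here the $i_a$ are distinct cells of $i$ and $\sum_a n_a=n$. This gives (b).

For (c), note that $\bO_m[M](U)$ is the Thom space of a smooth equivariant bundle over $\bL(\RR^m,U)\times_{O(m)}M$. The freeness follows from the filtration above, since $\prod_a\Sigma_{n_a}\wr O(m_a)$ acts freely on $\bL(\bigoplus_a\RR^{m_an_a},U)$ when all $m_a\geq1$.
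\end{proof}

We say that a group acts \emph{freely} on a spectrum if it does so on every level away from the base point. For $\beta\colon H\to\Gamma$ we also write $\beta^*$ for restriction along the graph $H\to H\times\Gamma$, and $(-)^\beta$ for the fixed points of the graph.

\begin{lemma}\label{lem:orbits}
Let $Y$ be a cofibrant based $(H\times\Gamma)$-space on which $\Gamma$ acts freely away from the base point. Then the projections induce an equivalence $\colim_{\beta\in[H,\Gamma]}Y^\beta\simeq(Y/\Gamma)^H$ of based spaces. If instead $Y$ is a flat $(H\times\Gamma)$-spectrum on which $\Gamma$ acts freely, they induce an equivalence
\[
\colim_{\beta\in[H,\Gamma]}\Phi^H\beta^*Y\xrightarrow{\ \simeq\ }\Phi^H(Y/\Gamma).
\]
\end{lemma}

\begin{proof}
The space $Y$ is a retract of a complex of $\Gamma$-free cells, and both sides are compatible with attaching cells. So we may assume $Y=((H\times\Gamma)/\Delta)_+$, where $\Delta$ is the graph of some $\beta_0\colon L\to\Gamma$ with $L\le H$. Then $Y/\Gamma=(H/L)_+$. If $L\neq H$, both sides are trivial. If $L=H$, then $Y^\beta=\Tr(\beta_0,\beta)_+$. The colimit of a corepresentable functor is a point, so both sides are $S^0$. The second claim follows by applying the first to each $Y(U)$.
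\end{proof}

\begin{corollary}\label{cor:ind}
Let $\alpha\colon K\to G$ and $\gamma\colon H\to G$ be homomorphisms, and let $Z$ be a flat $K$-spectrum on which $\ker\alpha$ acts freely. Then $G_+\wedge_KZ$ is flat, and the unit $Z\to\alpha^*(G_+\wedge_KZ)$ induces an equivalence
\[
\colim_{\beta\in\Glo_{/G}(\gamma,\alpha)}\Phi^H\beta^*Z\xrightarrow{\ \simeq\ }\Phi^H\gamma^*(G_+\wedge_KZ).
\]
Similarly, if $\alpha$ is injective then the coset $eK$ induces an equivalence $\Glo_{/G}(\gamma,\alpha)\simeq(G/K)^{\gamma(H)}$.
\end{corollary}

\begin{proof}
View $G$ as a smooth $(H\times K)$-manifold. Then $Y=G_+\wedge Z$ is flat, $K$ acts freely on it, and $Y/K=\gamma^*(G_+\wedge_KZ)$. We have $\Phi^H\beta^*Y\simeq\Tr(\alpha\beta,\gamma)_+\wedge\Phi^H\beta^*Z$. The colimit of this over $[H,K]$ is the colimit of $\Phi^H\beta^*Z$ over the fibre of $[H,K]\to[H,G]$ at $\gamma$. Now apply Lemma~\ref{lem:orbits}. For the last claim take $Y=G_+$.
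\end{proof}

Let $L\le H$ have finite index $n$. The norm $N_L^HX$ of an $L$-spectrum is the restriction of $X^{\wedge n}$ along the homomorphism $H\to\Sigma_n\wr L$ given by a choice of coset representatives. By Lemma~\ref{lem:flat}, norms preserve flat spectra and projective spectra. For an $L$-representation $U$, regard $U^n$ as the induced representation. The diagonal gives maps $X(U)^L\to(N_L^HX)(U^n)^H$ and identifies $U^L$ with $(U^n)^H$. Induced representations are cofinal, so we obtain a natural map $\Phi^LX\to\Phi^HN_L^HX$.

\begin{proposition}\label{prop:diag}
The map $\Phi^LX\to\Phi^HN_L^HX$ is an equivalence for every flat $L$-spectrum $X$.
\end{proposition}

\begin{proof}
Let $X\to Y$ be a flat cofibration of flat spectra. Filtering by the number of factors in $Y$ writes $N_L^HX\to N_L^HY$ as a composite of $n$ flat cofibrations. The last has quotient $N_L^H(Y/X)$. For $0<k<n$, the $k$-th quotient is a wedge indexed by the $k$-element subsets of $H/L$. No such subset is fixed by $H$, so this quotient has trivial $H$-fixed points in every level. Hence $\Phi^HN_L^H$ sends $X\to Y\to Y/X$ to a cofibre sequence. Both functors also commute with retracts, with transfinite composites of flat cofibrations, and with smashing with $S^d$. So we may assume that $X=\bO_m[A]$ for an orbit $A$.

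Let $\CU$ be a complete $L$-universe, so that $\CU^n$ is a complete $H$-universe. Put
\[
B=\bL(\RR^m,\CU)\times_{O(m)}A\qquad\text{and}\qquad B'=\bL(\RR^{mn},\CU^n)\times_{O(m)^n}A^n,
\]
with tautological bundles $\tau$ and $\tau'$. Then $\Phi^LX$ is the Thom spectrum of $-\tau^L$ over $B^L$, and $\Phi^HN_L^HX$ is the Thom spectrum of $-(\tau')^H$ over $(B')^H$. Our map is induced by the $H$-fixed points of the direct sum map $B^n\to B'$, along which $\tau'$ pulls back to $\tau^n$.

It therefore suffices to show that $\bL(\RR^m,\CU)^n\to\bL(\RR^{mn},\CU^n)$ is an $(H\ltimes O(m)^n)$-homotopy equivalence. The group $O(m)^n$ acts freely on both sides. For a subgroup meeting $O(m)^n$ trivially, the fixed points on either side are a product of spaces of equivariant embeddings into complete universes, and so are contractible. Thus both sides are universal spaces for the same family.
\end{proof}

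We write $\Fin_H$ for the category of finite $H$-sets, and $X^{\wedge S}$ for the smash power indexed by $S\in\Fin_H$.

\begin{corollary}\label{cor:powers}
\leavevmode
\begin{itemize}
\item[(a)] Norms preserve $\upi$-isomorphisms and global equivalences between flat spectra. The derived norm $\Sp_L\to\Sp_K$ preserves geometric realizations.
\item[(b)] For a positive flat $H$-spectrum $X$, the projections $X^{\wedge S}\to\PP^{|S|}X$ induce an equivalence
\[
\colim_{S\in\Fin_H^\simeq}\Phi^HX^{\wedge S}\xrightarrow{\ \simeq\ }\Phi^H\PP X .
\]
\item[(c)] The functors $\PP^n$ and $\PP$ preserve $\upi$-isomorphisms between positive flat spectra.
\end{itemize}
\end{corollary}

\begin{proof}
Given $\beta\colon H\to K$, write $\beta^*(K/L)=\coprod_iH/L_i$, and let $\beta_i\colon L_i\to L$ be the associated homomorphisms. They are injective if $\beta$ is. We have $\beta^*N_L^KX\cong\bigwedge_iN_{L_i}^H\beta_i^*X$, so for flat $X$ there is a natural equivalence $\Phi^H\beta^*N_L^KX\simeq\bigotimes_i\Phi^{L_i}\beta_i^*X$. This gives (a), by (S4). Part (b) is Lemma~\ref{lem:orbits} for $Y=X^{\wedge n}$ and $\Gamma=\Sigma_n$, because $[H,\Sigma_n]$ is the groupoid of $H$-sets with $n$ elements. Since $X^{\wedge S}$ is a smash product of norms of restrictions of $X$, part (c) follows from (a) and (b), applied to all subgroups.
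\end{proof}

\section{\texorpdfstring{$\infty$}{infty}-categories of spectra and ring spectra for a family}

In this section we construct model structures for $\Sp_{G,\CF}$ and $\UCom_{G,\CF}$, and extract generators and monadicity from them.

\begin{construction}
A pair of a homomorphism $\alpha\colon K\to G$ and a $K$-representation $V$ is \emph{admissible} if $\alpha\in\CF$, $V\neq0$, and $\ker\alpha$ acts faithfully on $V$. Then $\ker\alpha$ acts freely on $F_VB$ for every $B$. Let $I$ consist of the maps $G_+\wedge_KF_V(S^{d-1}_+\to D^d_+)$ for admissible $(\alpha,V)$, taken up to isomorphism. Let $J$ consist of the following maps, again for admissible $(\alpha,V)$:
\begin{itemize}
\item the maps $G_+\wedge_KF_V(D^d_+\to(D^d\times[0,1])_+)$;
\item the pushout products of $S^{d-1}_+\to D^d_+$ with the inclusion of the source of $G_+\wedge_K\lambda_{V,W}$ into its mapping cylinder, for all $K$-representations $W$.
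\end{itemize}
\end{construction}

By Lemma~\ref{lem:flat}, the maps in $I$ restrict to positive flat cofibrations along every homomorphism from a compact group. For compact $G$ and $\CF=\inj$ they are exactly the positive projective cells.

\begin{proposition}\label{prop:model}
The sets $I$ and $J$ generate a topological model structure on $\Sp^O_G$ whose weak equivalences are the $\CF$-equivalences. The maps in $J$ are global equivalences.
\end{proposition}

\begin{proof}
We verify the conditions of \cite[Theorem 2.1.19]{Hov}. The sources of $I$ and $J$ are small with respect to levelwise closed embeddings. Admissibility is preserved by restriction to subgroups, so $J$ consists of $I$-cofibrations. By Corollary~\ref{cor:ind}, (S2) and (S4), each $G_+\wedge_K\lambda_{V,W}$ is a global equivalence. By (S1), so is every relative $J$-cell complex.

A map $f\colon X\to Y$ is $I$-injective if and only if $f(V)^K$ is an acyclic Serre fibration for all admissible $(\alpha,V)$, where $K$ acts through $\alpha$ and $V$. Such a map is an $\CF$-equivalence, since faithful representations are cofinal. Likewise $f$ is $J$-injective if and only if these maps are Serre fibrations and the squares
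\[
\begin{array}{ccc}
X(V)^K&\longrightarrow&(\Omega^WX(V\oplus W))^K\\
\downarrow&&\downarrow\\
Y(V)^K&\longrightarrow&(\Omega^WY(V\oplus W))^K
\end{array}
\]
are homotopy cartesian. Suppose that $f$ is a $J$-injective $\CF$-equivalence with fibre $P$. Then $\upi(\alpha^*P)=0$ for $\alpha\in\CF$, and for admissible $(\alpha,V)$ we have $\pi_d(P(V)^K)\cong\pi_d^K(\mathrm{sh}^V\alpha^*P)=0$. Hence $\Omega f(V\oplus\RR)^K$ is a weak equivalence. The square for $W=\RR$ shows that $f(V)^K$ is one too, so $f$ is $I$-injective.

Finally, the pushout product of a map in $I$ with $S^{d-1}\to D^d$ is a cofibration, and it is acyclic if we start with a map in $J$ or use $D^d\to D^d\times[0,1]$ instead. So the model structure is topological.
\end{proof}

\begin{proposition}\label{prop:modelring}
The sets $\PP I$ and $\PP J$ generate a topological model structure on $\Com_G$ whose fibrations and weak equivalences are detected in $\Sp^O_G$. Cofibrant rings have flat underlying spectra, and cofibrations between them restrict to flat cofibrations over compact groups.
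\end{proposition}

\begin{proof}
Let $A\to B$ be a pushout of $\PP i$, where $i\colon X\to Y$ is in $I$ or $J$. On underlying spectra it is a sequential composite of pushouts of the maps $A\wedge(i^{\square n}/\Sigma_n)$ for $n\geq1$, with quotients $A\wedge\PP^n(Y/X)$. Restrict along any homomorphism from a compact group. By Lemma~\ref{lem:flat} these maps are h-cofibrations, and they are flat cofibrations if $A$ is flat. This gives the required smallness and, since $\Sph$ is flat, the last sentence.

If $i\in J$, then $Y/X$ is positive flat and acyclic. So $Z=\PP^n(Y/X)$ is flat, and it is acyclic by Corollary~\ref{cor:powers}(c). Choose a flat approximation $A'\to A$. Using (S3) twice gives $A\wedge Z\simeq A'\wedge Z\simeq*$. Thus relative $\PP J$-cell complexes are global equivalences, and the model structure transfers. It is topological because cotensors are formed on underlying spectra.
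\end{proof}

By (S3) and cofibrant replacement, $\Sp_{G,\CF}$ is a symmetric monoidal localization of the category of flat $G$-spectra. We have $\Sp_K=\Sp_{K,\inj}$ and $\UCom_K=\UCom_{K,\inj}$. For each $\alpha\colon K\to G$ in $\CF$, choose a faithful representation $V\neq0$ and put
\[
Z_\alpha=F_VS^V,\qquad T_\alpha=G_+\wedge_KZ_\alpha .
\]
The $K$-spectrum $Z_\alpha$ is projective, and $Z_\alpha\to\Sph$ is a global equivalence by (S2).

\begin{proposition}\label{prop:gen}
\leavevmode
\begin{itemize}
\item[(a)] The $\infty$-category $\Sp_{G,\CF}$ is stable and cocomplete, and $\alpha^*\colon\Sp_{G,\CF}\to\Sp_K$ preserves colimits for $\alpha\in\CF$. The unit $Z_\alpha\to\alpha^*T_\alpha$ exhibits $T_\alpha$ as corepresenting $\pi_0^K\alpha^*$. In particular the $T_\alpha$ are compact generators.
\item[(b)] The functor $\fgt\colon\UCom_{G,\CF}\to\Sp_{G,\CF}$ is conservative and preserves geometric realizations. Its left adjoint is the derived functor of $\PP$.
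\end{itemize}
\end{proposition}

\begin{proof}
(a) Stability follows from (S1), as does the fact that $\alpha^*$ preserves cofibre sequences and coproducts. If $X$ is fibrant, the description of $J$-injective maps gives $[T_\alpha,X]=\pi_0(\Omega^VX(V))^K=\pi_0^K(\alpha^*X)$.

(b) Only the claim about realizations needs proof. Represent a simplicial object by a projectively cofibrant diagram $R_\bullet$ in $\Com_G$; see \cite[Theorem 7.9.8]{Cis}. Its colimit is represented by the strict colimit $R$, and $|R_\bullet|\to R$ is an $\CF$-equivalence. Realization is strong monoidal, so it is computed on underlying spectra, as in \cite[VII.3.3]{EKMM}.

The degeneracies of $R_\bullet$ are cofibrations between cofibrant rings. So for $\gamma\colon H\to G$ in $\CF$, the degeneracies of the simplicial space $(\gamma^*R_\bullet)(U)^H$ are cofibrations, and its realization computes its $\infty$-categorical colimit \cite[Proposition A.1]{Seg}. Realization commutes with fixed points \cite[Proposition B.1]{Sch18}. Therefore $\colim\Phi^H\gamma^*R_\bullet\to\Phi^H\gamma^*R$ is an equivalence. The functors $\Phi^H\gamma^*$ on $\Sp_{G,\CF}$ preserve colimits and are jointly conservative, which finishes the proof.
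\end{proof}

\part{Spectra and ring spectra as partially lax limits}

\section{Functoriality of equivariant spectra and ring spectra}\label{sec:funct}

In this section we construct the diagrams $\Sp_\bullet$ and $\UCom_\bullet$ together with the comparison functors, and we check that $\Sp_\bullet$ is the diagram of \cite{LNP}.

\begin{construction}\label{con:diagrams}
Let $\mathcal C$ be the topological category of orthogonal spectra, or that of commutative orthogonal ring spectra. Composition of enriched functors makes $\CX\mapsto\Nv\FUN(\CX,\mathcal C)$ a functor $\GG^{\op}\to\Cat_\infty$, as in \cite{BL}. Restrictions preserve global equivalences, and inverting these gives a functor $\CD\colon\GG^{\op}\to\Cat_\infty$.

In the presence of tensors with an interval, the coherent nerve is the localization of the underlying category at the homotopy equivalences \cite[Proposition 1.3.4.7]{HA}. So $\CD(\bB G)$ is $\Sp_{G,\all}$ or $\UCom_{G,\all}$ respectively. In the case of spectra we obtain the same functor if we use only flat objects. Applying the construction to the category of operators of the smash product then lifts $\CD$ to symmetric monoidal $\infty$-categories, by (S3) and \cite[Proposition 4.1.7.4]{HA}.

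For compact $K$, the identity is left Quillen from the $\inj$-model structure to the $\all$-model structure. Its right derived functor is the localization $r$ from $\CD(\bB K)$ to $\Sp_K$ or $\UCom_K$. Hence its left derived functor is fully faithful. We identify $\Sp_K$ and $\UCom_K$ with its image, which consists of the objects globally equivalent to $\inj$-cofibrant ones. By Lemma~\ref{lem:flat}, restriction along any $\beta\colon H\to K$ preserves $\inj$-cofibrations of spectra, and hence of rings. So we obtain full subfunctors
\[
\Sp_\bullet,\ \UCom_\bullet\colon\Glo^{\op}\to\Cat_\infty
\]
of the two versions of $\CD$. Since the maps in $J$ are global equivalences, $\beta^*$ is left Quillen for the $\inj$-model structures, and the subfunctors send $\beta$ to its left derived functor.

Every projective spectrum $X$ lies in $\Sp_K$, because $X\wedge F_\RR S^1\to X$ is a global equivalence with positive projective source. In particular $\Sp_\bullet$ is a symmetric monoidal subfunctor.
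\end{construction}

\begin{lemma}\label{lem:r}
Let $\CD'\subset\CD$ be a full subfunctor of a functor $\CD\colon\mathcal J\to\Cat_\infty$, and suppose that each inclusion has a right adjoint $r$. These adjoints assemble into a functor $r\colon\Un\CD\to\Un\CD'$ over $\mathcal J$. It preserves cocartesian edges over $u$ whenever $\CD(u)$ preserves the maps inverted by $r$.
\end{lemma}

\begin{proof}
The inclusion preserves cocartesian edges, so it has a relative right adjoint by the dual of \cite[Proposition 7.3.2.6]{HA}. The comparison map $\CD(u)rX\to r\CD(u)X$ is obtained by applying $r\CD(u)$ to the counit $rX\to X$, and the counit is inverted by $r$.
\end{proof}

\begin{construction}\label{con:psi}
An object $X\in\CD(\bB G)$ determines a cocartesian section $\alpha\mapsto\alpha^*X$ of $\CD$ over $\Glo_\CF^{\op}$. Applying $r$ gives a section of $\Sp_\bullet$ or $\UCom_\bullet$. It is cocartesian over marked edges, because restriction along an injection preserves $\upi$-isomorphisms. This construction inverts the $\CF$-equivalences, so it descends to functors
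\[
\Psi\colon\Sp_{G,\CF}\to\laxlimdag_{\Glo_\CF^{\op}}\Sp_\bullet
\qquad\text{and}\qquad
\Psi\colon\UCom_{G,\CF}\to\laxlimdag_{\Glo_\CF^{\op}}\UCom_\bullet ,
\]
with $\Psi(X)_\alpha=\alpha^*X$. The first is symmetric monoidal. To see this, apply Lemma~\ref{lem:r} over $\Glo_\CF^{\op}\times\Fin_*$, and note that $r$ preserves the cocartesian edges over $\Fin_*$ by (S3).
\end{construction}

The following consistency check is also a consequence of \cite{BL}.

\begin{proposition}
The symmetric monoidal diagram $\Sp_\bullet$ is equivalent to that of \cite{LNP}.
\end{proposition}

\begin{proof}
Let $\mathcal S_\bullet$ be the diagram of equivariant spaces obtained as in Construction~\ref{con:diagrams} from cofibrant spaces with a group action. The transformation $\Sigma^\infty_+\colon\mathcal S_\bullet\to\Sp_\bullet$ is pointwise the universal way of adding base points and inverting representation spheres \cite[Corollary C.7]{GM}, so $\mathcal S_\bullet$ determines $\Sp_\bullet$. The diagram of \cite[\S10]{LNP} arises in the same way from presheaves on $\Orb_{/K}$. Here $\Orb_{/K}\subset\Glo_{/K}$ consists of the injections, and it is functorial in $K$ as the localization of $\Glo_{/K}$ at the surjections. It remains to compare the two unstable diagrams.

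In the cartesian fibration classified by $\mathcal S_\bullet$, the terminal objects of the fibres form a section. Mapping out of this section assigns to a $K$-space $A$ the presheaf $(\beta\colon H\to K)\mapsto A^{\beta(H)}$ on $\Glo_{/K}$, naturally in $K$ and $A$. This presheaf inverts surjections, so it descends to $\Orb_{/K}$. The resulting functor on $\mathcal S_K$ preserves colimits. By Corollary~\ref{cor:ind}, the coset $eL$ identifies its value on $K/L$ with the presheaf represented by $L\le K$. It is therefore an equivalence by Elmendorf's theorem.
\end{proof}

\section{\texorpdfstring{$G$}{G}-global spectra as a partially lax limit}

In this section we prove the first main theorem. Let $\CL^{\mathrm{lax}}$ be the lax limit of $\Sp_\bullet$ over $\Glo_\CF^{\op}$, and let $\CL\subset\CL^{\mathrm{lax}}$ be the partially lax limit.

All transition functors preserve colimits. Hence $\CL^{\mathrm{lax}}$ is presentable and stable, with pointwise colimits \cite[Proposition 5.5.3.17]{HTT}, and $\CL$ is closed under colimits. Evaluation at $\alpha\colon K\to G$ has a left adjoint $\Fr_\alpha\colon\Sp_K\to\CL^{\mathrm{lax}}$. It is a relative left Kan extension, so
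\[
(\Fr_\alpha Z)_\gamma\simeq\colim_{\beta\in\Glo_{/G}(\gamma,\alpha)}\beta^*Z .
\]

\begin{definition}
A map $X\to X'$ in $\CL^{\mathrm{lax}}$ is a \emph{geometric equivalence} if $\Phi^HX_\gamma\to\Phi^HX'_\gamma$ is an equivalence for every $\gamma\colon H\to G$ in $\CF$.
\end{definition}

The definition only involves the fixed points of the whole group $H$. For $X\in\CL$ and $L\le H$ we have $\Phi^LX_\gamma\simeq\Phi^LX_{\gamma|L}$. So by (S4), a geometric equivalence between objects of $\CL$ is an equivalence.

\begin{proposition}\label{prop:local}
If $X\to X'$ is a geometric equivalence in $\CL^{\mathrm{lax}}$ and $B\in\CL$, then $\Map(X',B)\to\Map(X,B)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\alpha\colon K\to G$ be in $\CF$ and let $\iota\colon L\to K$ be a subgroup inclusion. The coset $eL$ defines a map
\[
\sigma_{\alpha,L}\colon\Fr_{\alpha\iota}(\Sph)\to\Fr_\alpha(\Sigma^\infty_+K/L).
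\]
Its shifts corepresent the maps $\pi_*^L(B_\alpha)\to\pi_*^L(B_{\alpha\iota})$. If these are isomorphisms for all $\alpha$ and $L$, then two-out-of-three shows that $\iota^*B_\alpha\to B_{\alpha\iota}$ is an isomorphism on $\pi_*^{L'}$ for all $L'\le L$. Thus $\CL$ is the subcategory of objects local for the shifts of the $\sigma_{\alpha,L}$. Let $\ell$ be the associated localization.

The fibre of $\Glo_{/G}(\gamma,\alpha\iota)\to\Glo_{/G}(\gamma,\alpha)$ over $\beta$ is $\Glo_{/K}(\beta,\iota)$. So the value of $\sigma_{\alpha,L}$ at $\gamma\colon H\to G$ is the colimit over $\beta$ of the maps
\[
\colim_{\delta\in\Glo_{/K}(\beta,\iota)}\delta^*\Sph\to\beta^*\Sigma^\infty_+K/L .
\]
These are inverted by $\Phi^H$, by Corollary~\ref{cor:ind} for $\iota$ and $Z=\Sph$. Hence $\sigma_{\alpha,L}$ is a geometric equivalence.

Geometric equivalences are the maps inverted by a collection of colimit preserving functors, so they form a strongly saturated class. It follows that every unit $X\to\ell X$ is a geometric equivalence. If $X\to X'$ is a geometric equivalence, then so is $\ell X\to\ell X'$. This is a map in $\CL$, and hence an equivalence.
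\end{proof}

\begin{theorem}\label{thm:spectra}
For every Lie group $G$ and every family $\CF$, the functor
\[
\Psi\colon\Sp_{G,\CF}\to\laxlimdag_{\Glo_\CF^{\op}}\Sp_\bullet
\]
is a symmetric monoidal equivalence.
\end{theorem}

\begin{proof}
The functor $\Psi$ is symmetric monoidal by Construction~\ref{con:psi}, and it preserves colimits by Proposition~\ref{prop:gen}(a). The unit $Z_\alpha\to\alpha^*T_\alpha$ is adjoint to a map $\Fr_\alpha Z_\alpha\to\Psi T_\alpha$. Since $Z_\alpha$ is projective, its derived restrictions are its point-set restrictions. So evaluating at $\gamma$ and applying $\Phi^H$ yields the map of Corollary~\ref{cor:ind}, and we have a geometric equivalence. By Proposition~\ref{prop:local}, for all $B\in\CL$,
\[
[\Psi T_\alpha,B]\cong[Z_\alpha,B_\alpha]\cong\pi_0^K(B_\alpha).
\]
Therefore the $\Psi T_\alpha$ are compact generators of $\CL$.

For $B=\Psi X$, the composite $[T_\alpha,X]\to[\Psi T_\alpha,\Psi X]\cong\pi_0^K(\alpha^*X)$ is the bijection of Proposition~\ref{prop:gen}(a). Thus $[T_\alpha,X]\to[\Psi T_\alpha,\Psi X]$ is bijective for all $X$. As the $T_\alpha$ generate and $\Psi$ preserves colimits, $\Psi$ is fully faithful. Its image is a localizing subcategory containing a set of generators, so it is all of $\CL$.
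\end{proof}

\section{Ultra-commutative ring spectra as a partially lax limit}

In this section we lift Theorem~\ref{thm:spectra} to commutative ring spectra. We use the following form of the monadicity theorem.

\begin{lemma}[{\cite[Corollary 4.7.3.16]{HA}}]\label{lem:monadic}
Let $F\colon\mathcal A\to\mathcal A'$ be a functor over $\CL$ between $\infty$-categories with geometric realizations. Suppose that both functors to $\CL$ are conservative, preserve geometric realizations and have left adjoints. If $F$ sends the free object on each $X\in\CL$, with its unit map, to a free object on $X$, then $F$ is an equivalence.
\end{lemma}

\begin{theorem}\label{thm:rings}
For every Lie group $G$ and every family $\CF$, the functor
\[
\Psi\colon\UCom_{G,\CF}\to\laxlimdag_{\Glo_\CF^{\op}}\UCom_\bullet
\]
is an equivalence, compatible with the forgetful functors to $\Sp_{G,\CF}\simeq\CL$.
\end{theorem}

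\begin{proof}
Forgetting the multiplication is a natural transformation between the two versions of $\CD$. Restricting it to $\UCom_\bullet$ and composing with $r$ gives a functor $\fgt\colon\Un\UCom_\bullet\to\Un\Sp_\bullet$ over $\Glo_\CF^{\op}$. On fibres it is the forgetful functor $\UCom_K\to\Sp_K$. It preserves cocartesian edges over injections, so it induces a functor on partially lax limits. The counit $rR\to R$ is a $\upi$-isomorphism, and so it induces an equivalence $\fgt\circ\Psi\simeq\Psi\circ\fgt$.

The fibrewise left adjoints $\PP$ commute with derived restrictions, because the corresponding left Quillen functors commute. By \cite[Proposition 7.3.2.11]{HA} they form a relative left adjoint which preserves cocartesian edges. Hence $\fgt\colon\laxlimdag\UCom_\bullet\to\CL$ has a left adjoint which is computed pointwise. Colimits are also computed pointwise. By Proposition~\ref{prop:gen}(b), this functor is therefore conservative and preserves geometric realizations, and the same is true of $\UCom_{G,\CF}\to\Sp_{G,\CF}\simeq\CL$.

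Let $X$ be a cofibrant $G$-spectrum. At $\alpha$, the map $\PP\Psi X\to\Psi\PP X$ is represented by $\PP Q\to\PP(\alpha^*X)$, where $Q\to\alpha^*X$ is an $\inj$-cofibrant replacement. Both $Q$ and $\alpha^*X$ are positive flat, so this is an equivalence by Corollary~\ref{cor:powers}(c). We conclude by Lemma~\ref{lem:monadic}.
\end{proof}

\section{Ultra-commutative ring spectra as normed algebras}

In this section we extend $\Sp_\bullet$ to spans, give a criterion for a normed algebra to be free, and deduce the last main theorem.

\subsection{Functoriality in spans}
A map $\CZ\to\CY$ in $\GG$ is a \emph{finite cover} if on each component of $\CZ$ it is equivalent to the inclusion of an open subgroup of finite index. A finite $G$-set $S$ defines a finite cover of $\bB G$, namely its action groupoid. The space of lifts of $\gamma\colon\CX\to\bB G$ to this cover is the set of invariant sections of $\gamma^*S$. It follows that the finite covers of $\CY$ form an ordinary category $\Fin_\CY$, with $\Fin_{\bB G}\simeq\Fin_G$. It also follows that their pullbacks exist and correspond to restriction of finite sets.

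We may therefore form the $(\infty,2)$-category $\SPAN(\GG)$ of spans $\CX\leftarrow\CZ\to\CY$ whose forward leg is a finite cover, and its underlying $\infty$-category $\Span(\GG)$. It has the following universal property \cite{Mac,Ste}. Let a functor from $\GG^{\op}$ to an $(\infty,2)$-category be given, such that $f^*$ has a left adjoint $f_!$ for each finite cover $f$, and these satisfy the Beck--Chevalley condition for pullback squares. Then it extends uniquely to $\SPAN(\GG)$, with forward maps acting by $f_!$.

\begin{construction}\label{con:span}
For an enriched category $\CX$, let $\Fam\CX$ be the enriched category of finite sequences of objects of $\CX$. A morphism $(x_i)\to(x'_k)$ consists of a map $p$ of index sets and morphisms $x_i\to x'_{p(i)}$. Let $\Sym\CX$ be the subcategory in which $p$ is bijective. Concatenation makes both into enriched monads, and $\Sym$-algebras are permutative enriched categories.

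Let $\bK$ be the $(\infty,2)$-category with the objects of $\GG$, with $\bK(\CX,\CY)=\Nv\FUN(\CY,\Fam\CX)$, and with Kleisli composition. Its underlying $\infty$-category has mapping spaces $\Nv\FUN(\CY,\Sym\CX)$. A functor $\CY\to\Fam\CX$ amounts to a finite cover $\CZ\to\CY$ and a functor $\CZ\to\CX$. Natural transformations are maps of spans, and Kleisli composition is pullback up to canonical isomorphism.

In particular, for a finite cover $f$, the family of fibres $y\mapsto f^{-1}(y)$ is left adjoint to $f^*$ in $\bK$. The unit is the diagonal and the counit is $f$ itself. The Beck--Chevalley condition holds because a cover and its pullback have the same fibres. So $\GG^{\op}\to\bK$ extends to a $2$-functor $\SPAN(\GG)\to\bK$.

Replace orthogonal spectra by an equivalent permutative enriched category $\mathcal C$. Since $\mathcal C$ is a $\Sym$-algebra, $\CY\mapsto\FUN(\CY,\mathcal C)$ is an enriched functor on the Kleisli category of $\Sym$. We obtain a functor
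\[
\mathcal N\colon\Span(\GG)\to\Cat_\infty,\qquad\CY\mapsto\Nv\FUN(\CY,\mathcal C).
\]
Backward maps act by restriction. A finite cover $f$ acts by the indexed smash product $f_\otimes$, which on each component is a smash product of norms.

Now consider only disjoint unions of compact groups. By Lemma~\ref{lem:flat} and Corollary~\ref{cor:powers}(a), the transition functors preserve flat spectra, projective spectra, and global equivalences between flat spectra. Hence $\CD$ and its subfunctor $\Sp_\bullet$ extend to spans. We denote the extension of $\Sp_\bullet$ by $\Sp_\bullet^\otimes$. Its value at $\CY=\coprod_i\bB K_i$ is $\Sp_\CY=\prod_i\Sp_{K_i}$.
\end{construction}

\begin{definition}
Let $\GG_\CF\subset\GG_{/\bB G}$ be spanned by the objects whose components lie in $\CF$. It is closed under finite covers. Mark the backward maps in $\Span(\GG_\CF)$ which are injective on each component. The $\infty$-category of \emph{normed algebras} is
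\[
\NAlg_{G,\CF}=\laxlimdag_{\Span(\GG_\CF)}\Sp^\otimes_\bullet .
\]
Restriction to $\Glo_\CF^{\op}$ defines a functor $\fgt\colon\NAlg_{G,\CF}\to\CL$.
\end{definition}

\begin{remark}\label{rem:segal}
A section $B$ of $\Sp_\bullet$ over $\GG_\CF^{\op}$ is cocartesian over inclusions of summands if and only if $B_\CY\simeq(B_{\CY_i})_i$, where the $\CY_i$ are the components of $\CY$. This says that $B$ is relatively right Kan extended from $\Glo_\CF^{\op}$. So maps from any section into $B$ can be computed over $\Glo_\CF^{\op}$. We use this Kan extension to regard objects of $\CL$ as sections over $\GG_\CF^{\op}$.
\end{remark}

\begin{construction}\label{con:psinorm}
A ring $R\in\Com_G$ defines a strictly monoidal enriched functor $\Fam(\bB G)\to\mathcal C$. It sends a sequence of length $n$ to $R^{\wedge n}$, and maps of index sets to multiplication maps. Postcomposition gives a natural transformation $\bK(\bB G,-)\to\mathcal N$, functorially in $R$.

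In $\SPAN(\GG_{/\bB G})$, the category of morphisms from $\bB G$ to $\CY$ is $\Fin_\CY$. The $2$-functor to $\bK$ therefore gives natural transformations
\[
\theta_R\colon\Fin_\bullet\to\bK(\bB G,-)\to\mathcal N
\]
of functors on $\Span(\GG_{/\bB G})$. At $\gamma\colon\bB H\to\bB G$, the first functor is the composite of $\Fin_H\simeq\bK(\bB G,\bB H)_{/\gamma^*}$ with the projection. So $\theta_R$ is given there by $S\mapsto(\gamma^*R)^{\wedge S}$, with maps of $H$-sets acting by multiplication.

The terminal objects of the categories $\Fin_\CY$ form a section of $\Un\Fin_\bullet$, by the dual of \cite[Proposition 2.4.4.9]{HTT}. This section is cocartesian over backward maps, since pullback preserves terminal objects. Its image under $\theta_R$ is a section of $\mathcal N$. Over backward maps, this is the cocartesian section determined by the underlying $G$-spectrum of $R$.

If $R$ is cofibrant, the values of this section on $\Span(\GG_\CF)$ are flat, by Proposition~\ref{prop:modelring}. We may then pass to $\CD$ and apply the functor $r$ of Lemma~\ref{lem:r}. The result is a normed algebra whose underlying object is $\Psi(\fgt R)$. In particular the construction inverts $\CF$-equivalences, and it defines a functor over $\CL$,
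\[
\Psi^\otimes\colon\UCom_{G,\CF}\to\NAlg_{G,\CF}.
\]
\end{construction}

\subsection{Free normed algebras}
Norms do not preserve colimits, so free normed algebras are not given by an ordinary relative Kan extension. We get around this by freely adjoining colimits to the fibres.

\begin{proposition}\label{prop:free}
Let $X\in\CL$ and $A\in\NAlg_{G,\CF}$, and let $\eta\colon X\to\fgt A$ be a map. Suppose that for every $\gamma\colon H\to G$ in $\CF$, the maps $f_\otimes X_\CZ\to f_\otimes A_\CZ\to A_\gamma$ induce an equivalence
\begin{equation}\label{eq:free}
\colim_{(f\colon\CZ\to\bB H)\in\Fin_{\bB H}^\simeq}\Phi^Hf_\otimes X_\CZ\xrightarrow{\ \simeq\ }\Phi^HA_\gamma .
\end{equation}
Then $\eta$ exhibits $A$ as the free normed algebra on $X$.
\end{proposition}

\begin{proof}
Let $y\colon\Sp_\CY\to\widehat{\Sp}_\CY$ be the free cocompletion under small colimits \cite[Proposition 5.3.6.2]{HTT}. This is functorial in $\Span(\GG_\CF)$, and all the extended transition functors preserve colimits. Let $\mathcal A$ and $\mathcal M$ be the $\infty$-categories of all sections of $\widehat{\Sp}_\bullet$ over $\Span(\GG_\CF)$ and over $\GG_\CF^{\op}$ respectively. The functor $y$ is fully faithful on sections.

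The restriction $j^*\colon\mathcal A\to\mathcal M$ is conservative and preserves colimits. It has a left adjoint $j_!$, given by relative left Kan extension. The colimit which computes $(j_!E)_\CY$ is indexed by the spans $\CX\leftarrow\CZ\to\CY$, with backward maps in $\CX$ as morphisms. The spans whose backward leg is an equivalence form a reflective, hence cofinal, subcategory, which is the groupoid $\Fin_\CY^\simeq$. So the monad $\mathbb T=j^*j_!$ is given by
\begin{equation}\label{eq:monad}
(\mathbb TE)_\CY\simeq\colim_{(f\colon\CZ\to\CY)\in\Fin_\CY^\simeq}f_\otimes E_\CZ .
\end{equation}

For $\CY=\coprod_i\bB K_i$, let $\phi_\CY\colon\widehat{\Sp}_\CY\to\Sp$ be the colimit preserving extension of $(E_i)_i\mapsto\bigotimes_i\Phi^{K_i}E_i$. Call a map $E\to E'$ in $\mathcal M$ a \emph{$\phi$-equivalence} if $\phi_\CY$ inverts $E_\CY\to E'_\CY$ for every $\CY$. Fix a normed algebra $B$. We make three observations.

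(1) \emph{The monad $\mathbb T$ preserves $\phi$-equivalences.} By Proposition~\ref{prop:diag} and (S4), we have $\phi_\CY\circ f_\otimes\simeq\phi_\CZ$ for each finite cover $f\colon\CZ\to\CY$. Now use \eqref{eq:monad}.

(2) \emph{The functor $\Map_{\mathcal M}(-,j^*yB)$ inverts $\phi$-equivalences.} Since $\Sp_\CY$ is cocomplete, $y$ has a left adjoint $\rho$. Restrictions preserve colimits, so $\rho$ commutes with them, and it defines a left adjoint to $y$ on sections over $\GG_\CF^{\op}$. By Remark~\ref{rem:segal},
\[
\Map_{\mathcal M}(E,j^*yB)\simeq\Map_{\CL^{\mathrm{lax}}}\bigl(\rho E|_{\Glo_\CF^{\op}},\fgt B\bigr).
\]
For connected $\CY=\bB H$ we have $\phi_\CY\simeq\Phi^H\rho$. So $\rho$ turns $\phi$-equivalences into geometric equivalences, and Proposition~\ref{prop:local} applies.

(3) \emph{If $e\colon j_!yX\to yA$ is adjoint to $y\eta$, then $j^*e$ is a $\phi$-equivalence.} For connected $\CY$ this is hypothesis \eqref{eq:free}. If $\CY$ has components $\CY_i$, then $\Fin_\CY^\simeq=\prod_i\Fin_{\CY_i}^\simeq$. The sections $X$ and $A$ are cocartesian over inclusions of summands, so the $i$-th component of the cocone $f_\otimes X_\CZ\to A_\CY$ is pulled back from the cocone for $\CY_i$. The tensor product of spectra preserves colimits in each variable. Hence $\phi_\CY(e_\CY)$ is the tensor product of the equivalences $\phi_{\CY_i}(e_{\CY_i})$.

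Every $E\in\mathcal A$ is the colimit of its bar resolution $(j_!j^*)^{\bullet+1}E$. So, naturally in $E$,
\[
\Map_{\mathcal A}(E,yB)\simeq\lim_{[n]\in\Delta}\Map_{\mathcal M}(\mathbb T^nj^*E,j^*yB).
\]
By (1), (2) and (3), the map $e$ induces an equivalence on each term of this limit. Therefore
\[
\Map(A,B)\simeq\Map_{\mathcal A}(yA,yB)\simeq\Map_{\mathcal A}(j_!yX,yB)\simeq\Map_\CL(X,\fgt B),
\]
and the composite is induced by $\eta$.
\end{proof}

\begin{theorem}\label{thm:norms}
For every Lie group $G$ and every family $\CF$, the functor
\[
\Psi^\otimes\colon\UCom_{G,\CF}\to\laxlimdag_{\Span(\GG_\CF)}\Sp^\otimes_\bullet
\]
is an equivalence, compatible with the forgetful functors to $\Sp_{G,\CF}\simeq\CL$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:monadic}. Its hypotheses on the source hold by Proposition~\ref{prop:gen}(b) and Theorem~\ref{thm:spectra}. The functor $\fgt\colon\NAlg_{G,\CF}\to\CL$ is conservative by Remark~\ref{rem:segal}. All transition functors of $\Sp^\otimes_\bullet$ preserve geometric realizations, by Corollary~\ref{cor:powers}(a). So realizations of normed algebras exist and are computed pointwise, and $\fgt$ preserves them.

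Let $X$ be a cofibrant $G$-spectrum, put $A=\Psi^\otimes(\PP X)$, and let $\eta\colon\Psi X\to\fgt A$ be induced by $X\to\PP X$. Fix $\gamma\colon H\to G$ in $\CF$. The functor $r$ commutes with each $f_\otimes$, by Lemma~\ref{lem:r} and Corollary~\ref{cor:powers}(a). In Construction~\ref{con:psinorm}, the cocone $f_\otimes A_\CZ\to A_\gamma$ is obtained by applying $\theta_{\PP X}$ to the cocone $S\to*$ on $\Fin_H^\simeq$. Hence the cocone in \eqref{eq:free} is represented by
\[
(\gamma^*X)^{\wedge S}\to(\gamma^*\PP X)^{\wedge S}\xrightarrow{\ \mathrm{mult}\ }\gamma^*\PP X,\qquad S\in\Fin_H^\simeq .
\]
These are the projections onto the symmetric powers of the positive flat $H$-spectrum $\gamma^*X$. So \eqref{eq:free} is an equivalence by Corollary~\ref{cor:powers}(b), and $A$ is free on $\Psi X$ by Proposition~\ref{prop:free}.

By Theorem~\ref{thm:spectra}, every object of $\CL$ has the form $\Psi X$ with $X$ cofibrant. Thus $\fgt$ has a left adjoint and $\Psi^\otimes$ preserves free objects, which completes the proof.
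\end{proof}

\end{document}
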